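\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,mathrsfs}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\sL}{\mathscr{L}}

\title{A Short Proof of Uniform Exponential Decay\\
for a Class of Retarded Integral Inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A short proof is given of the decay theorem of Li, Liu and Ju for the inequality
\[
y(t)\le E(t,\tau)\|y_\tau\|+\int_\tau^tK_1(t,s)\|y_s\|\,ds
+\int_t^\infty K_2(t,s)\|y_s\|\,ds+\rho,\qquad t\ge\tau\ge0.
\]
Both assertions of the theorem are read off from one linear recursion for the
tail supremum of $y$. The recursion gives exponential decay whenever the total
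mass $\kappa$ of the kernels is less than $1$. Hence the original condition
$\kappa<1/(1+\sup E)$ is not needed, which answers a question of those authors.
A scalar functional differential equation serves as an illustration.
\end{abstract}

\section{Introduction}

Stability and dissipativity of an evolution equation are usually proved by
showing that a norm of the solution obeys a scalar inequality. In the absence of
delays, an inequality of Gronwall--Bellman type often suffices. For retarded
equations the classical tool is Halanay's differential inequality
\cite{Halanay}. Li, Liu and Ju \cite{LLJ} introduced a flexible integral
counterpart, which they applied to asymptotic stability, pullback attractors and
nonautonomous equilibria; see also \cite{Li} for its use in parabolic problems.

Their inequality, which is the subject of this note, reads
\begin{equation}\label{ineq}
\begin{split}
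y(t)\le{}&E(t,\tau)\|y_\tau\|+\int_\tau^tK_1(t,s)\|y_s\|\,ds\\
&+\int_t^\infty K_2(t,s)\|y_s\|\,ds+\rho,\qquad \forall\,t\ge\tau\ge0.
\end{split}
\end{equation}
Here $r,\rho\ge0$ are constants, $\|y_t\|=\max_{s\in[t-r,t]}|y(s)|$, and
$E,K_1,K_2:[0,\infty)^2\to[0,\infty)$ are measurable. The standing hypotheses are
\begin{gather}
\lim_{t\to\infty}\ \sup_{s\ge0}E(t+s,s)=0,\label{Edecay}\\
\sup_{t\ge s\ge0}E(t,s)\le\vartheta<\infty,\label{Ebound}\\
\sup_{t\ge0}\left(\int_0^tK_1(t,s)\,ds+\int_t^\infty K_2(t,s)\,ds\right)
\le\kappa.\label{mass}
\end{gather}
We write $\sL_r(E;K_1,K_2;\rho)$ for the set of nonnegative functions
$y\in C([-r,\infty))$ obeying \eqref{ineq}. For $\kappa<1$ we put
\[
\mu=1/(1-\kappa),\qquad c=\max(\mu\vartheta,\,1).
\]
Our aim is a short and self-contained proof of the following result.

\begin{theorem}\label{t:main}
Assume \eqref{Edecay}--\eqref{mass} with $\kappa<1$.
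\begin{enumerate}
\item[$(1)$] Given $R,\varepsilon>0$, one can find $T>0$ such that every bounded
$y\in\sL_r(E;K_1,K_2;\rho)$ with $\|y_0\|\le R$ satisfies
\[
\|y_t\|<\mu\rho+\varepsilon,\qquad t>T.
\]
\item[$(2)$] Given any $\gamma>\mu$, one can find $M,\lambda>0$, not depending on
$\rho$, such that every bounded $y\in\sL_r(E;K_1,K_2;\rho)$ satisfies
\begin{equation}\label{exp}
\|y_t\|\le M\|y_0\|e^{-\lambda t}+\gamma\rho,\qquad t\ge0.
\end{equation}
\end{enumerate}
\end{theorem}

\begin{remark}\label{r:LLJ}\rm
Theorem \ref{t:main} contains the main theorem \cite[Theorem 1.1]{LLJ}. The first
assertions coincide. The second assertion in \cite{LLJ} is \eqref{exp} under the
extra hypothesis $\kappa<1/(1+\vartheta)$, with $\gamma$ equal to
\[
\gamma_0=(\mu+1)/(1-\kappa c).
\]
That hypothesis says $\kappa\mu\vartheta<1$. Hence $0\le\kappa c<1$ and
$\gamma_0\ge\mu+1$, so $\gamma_0$ is an admissible value of $\gamma$ above.
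\end{remark}

Without the forward integral, boundedness need not be assumed. The next statement
contains \cite[Theorem 1.3]{LLJ} in the same way.

\begin{theorem}\label{t:causal}
Assume \eqref{Edecay}--\eqref{mass} with $\kappa<1$ and $K_2=0$. Then both
assertions of Theorem \ref{t:main} are valid with the word ``bounded'' deleted.
\end{theorem}

It is asked in \cite[Remark 1.6]{LLJ} whether exponential decay persists under a
condition weaker than $\kappa<1/(1+\vartheta)$. The two theorems show that it
persists for all $\kappa<1$. We are not aware of an earlier answer, or of a proof
of the theorem other than the original one.

Let us compare the two proofs. After an a priori bound, the argument in
\cite{LLJ} estimates $\limsup\|y_t\|$ by contradiction. It then obtains uniformity
by repeating this for the measurable envelope of a family of solutions. For the
exponential estimate it bounds an entrance time and iterates on the norm
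$\|y_\tau\|$. Each iteration invokes the a priori bound and so loses a factor $c$,
which is the origin of the restriction $\kappa c<1$. We iterate instead on the
tail supremum $m(\tau)=\sup_{s\ge\tau}\|y_s\|$. This quantity dominates every
occurrence of $y$ on the right of \eqref{ineq}, so that
\[
m(\tau+h)\le q\,m(\tau)+\rho
\]
for any $q\in(\kappa,1)$ and a suitable step $h$. The factor $c$ enters only once,
through $m(0)$. Assertion (1) is then a consequence of (2), and the $\limsup$
argument, the envelope and the entrance time all disappear.

The devices used here are classical. A tail supremum appears in the proof of
Hale's lemma \cite[p.~110, Lemma 6.2]{Hale} on undelayed inequalities with
exponential kernels, which is the model for \eqref{ineq}. Restarting an estimate
at later initial times in order to contract a supremum is standard in small-gain
theory; see Jiang, Teel and Praly \cite[Lemma A.1]{JTP} and Ingalls and Sontag
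\cite{IS}. Mazenc and Malisoff \cite{MM} derive exponential estimates from a
contraction of the supremum over a backward window. The a priori bound in Lemma
\ref{l:bound} and the iteration in steps of fixed length are already in
\cite{LLJ}. What we add is the observation that the recursion above holds for
\eqref{ineq} and yields the entire theorem. No result from these works is used in
the proofs.

\begin{remark}\label{r:sharp}\rm
The restrictions that remain in Theorem \ref{t:main} are necessary, for every
$r\ge0$.

(a) \emph{One cannot allow $\kappa=1$.} Take $E=K_1=e^{-|t-s|}$, $K_2=0$ and
$\rho=0$. Then $y\equiv1$ gives equality in \eqref{ineq} and does not decay.

(b) \emph{One cannot allow $\gamma=\mu$.} Let $0\le\kappa<1$, $\rho=1$,
$E=1/(1+|t-s|)$, $K_1=0$ and $K_2=\kappa\mathbf 1_{[t,t+1]}(s)$. Put
$y(t)=\mu+1/(1+\max(t,0))$. As $y\ge\mu\ge1$, the right side of \eqref{ineq} is at
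least $1/(1+t)+\kappa\mu+1=y(t)$. Yet $y(t)-\mu\rho$ does not decay exponentially.

(c) \emph{Boundedness must be assumed if $K_2\neq0$.} Let $0<\kappa<1$,
$E=K_1=0$, $\rho=0$ and $K_2=\kappa\mathbf 1_{[t+1,t+2]}(s)$. Then
$y(t)=\kappa^{-t}$ solves \eqref{ineq}.
\end{remark}

The proofs are given in Section 2, together with explicit values of the constants.
Section 3 contains the application to a scalar equation.

\section{Proofs of Theorems \ref{t:main} and \ref{t:causal}}

Throughout this section $\kappa<1$.

\subsection{Proof of Theorem \ref{t:main}}

Let $y\in\sL_r(E;K_1,K_2;\rho)$ be bounded, and set
\[
m(\tau)=\sup_{s\ge\tau}\|y_s\|=\sup_{t\ge\tau-r}y(t)<\infty,\qquad\tau\ge0.
\]
Both integrals in \eqref{ineq} involve only times $s\ge\tau$. Hence \eqref{mass}
gives
\begin{equation}\label{basic}
y(t)\le E(t,\tau)\|y_\tau\|+\kappa\,m(\tau)+\rho,\qquad t\ge\tau\ge0.
\end{equation}

\begin{lemma}\label{l:bound}
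We have $m(0)\le c\|y_0\|+\mu\rho$.
\end{lemma}

\noindent{\bf Proof.} Either $m(0)=\|y_0\|$, and we are done, or
$m(0)=\sup_{t\ge0}y(t)$. In the latter case \eqref{basic} with $\tau=0$ gives
$m(0)\le\vartheta\|y_0\|+\kappa\,m(0)+\rho$, that is,
$m(0)\le\mu\vartheta\|y_0\|+\mu\rho$. $\Box$

\medskip
\noindent{\bf Proof of Theorem \ref{t:main}.} We start with (2). Put
$q=1-1/\gamma$, so that $\kappa<q<1$. By \eqref{Edecay} there is $h>r$ such that
\begin{equation}\label{step}
E(t,\tau)\le q-\kappa\qquad\text{whenever }\tau\ge0,\ \ t\ge\tau+h-r.
\end{equation}
For these $t$, \eqref{basic} gives $y(t)\le q\,m(\tau)+\rho$. Taking the supremum
over them,
\begin{equation}\label{rec}
m(\tau+h)\le q\,m(\tau)+\rho,\qquad\tau\ge0.
\end{equation}
Let $t\ge0$ and $n=\lfloor t/h\rfloor$. Apply \eqref{rec} $n$ times, and then use
Lemma \ref{l:bound} and $\mu<\gamma$:
\begin{equation}\label{final}
\|y_t\|\le m(nh)\le q^n m(0)+(1-q^n)\gamma\rho\le c\,q^n\|y_0\|+\gamma\rho.
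\end{equation}
Since $q^n\le q^{t/h-1}$, this is \eqref{exp} with
\begin{equation}\label{const}
M=c/q,\qquad\lambda=h^{-1}\ln(1/q).
\end{equation}
These constants depend on neither $y$ nor $\rho$.

For (1), apply (2) with some $\gamma>\mu$ satisfying
$(\gamma-\mu)\rho<\varepsilon/2$, and take $T>0$ with
$MRe^{-\lambda T}<\varepsilon/2$. $\Box$

\begin{remark}\rm
The function $E$ affects \eqref{const} only through $\vartheta$ and $h$. For
instance, if $E(t,s)\le M_0e^{-\lambda_0(t-s)}$ for $t\ge s\ge 0$, with $M_0\ge1$
and $\lambda_0>0$, one may take
\[
\vartheta=M_0,\qquad h=r+\lambda_0^{-1}\ln\frac{M_0}{q-\kappa}.
\]
\end{remark}

\begin{remark}\rm
The explicit constants of \cite{LLJ} are recovered as well. Suppose
$\kappa<1/(1+\vartheta)$ and let $\sigma=(1+\kappa c)/2$. The proof in \cite{LLJ}
uses a step $h>r$ such that $E(t,\tau)\le1/\gamma_0$ for $t\ge\tau+h-r$. It
arrives at the prefactor $c\,\sigma^{-1/2}$ and the rate
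$(2h)^{-1}\ln(1/\sigma)$. Now
\[
\sigma-\kappa\ge(1-\kappa c)/2\ge1/\gamma_0,\qquad
1/(1-\sigma)=2/(1-\kappa c)\le\gamma_0.
\]
Thus \eqref{step} holds with $q=\sigma$ and the same $h$, and \eqref{final} gives
\[
\|y_t\|\le c\,\sigma^{\lfloor t/h\rfloor}\|y_0\|+\gamma_0\rho.
\]
The bound $\lfloor x\rfloor\ge(x-1)/2$ for $x\ge0$ yields exactly the constants
just quoted, while \eqref{const} gives twice the rate with prefactor $c/\sigma$.
\end{remark}

\subsection{Proof of Theorem \ref{t:causal}}

\noindent{\bf Proof.} It suffices to show that each $y\in\sL_r(E;K_1,0;\rho)$ is
bounded. Fix $b>0$ and let $N=\max_{[-r,b]}y$, which is finite by continuity.
Since $K_2=0$, inequality \eqref{ineq} with $\tau=0$ gives
\[
y(t)\le\vartheta\|y_0\|+\kappa N+\rho,\qquad 0\le t\le b.
\]
So either $N=\|y_0\|$ or $N\le\vartheta\|y_0\|+\kappa N+\rho$. In both cases
$N\le c\|y_0\|+\mu\rho$, and this bound does not depend on $b$. $\Box$

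\begin{remark}\rm
Halanay's inequality $\dot y\le-\alpha y+\beta\|y_t\|$, with $\alpha>\beta>0$,
integrates to \eqref{ineq} with $E=e^{-\alpha(t-s)}$, $K_1=\beta E$, $K_2=0$,
$\rho=0$ and $\kappa=\beta/\alpha$. Theorem \ref{t:causal} therefore gives
exponential decay in Halanay's full range $\beta<\alpha$, whereas
\cite[Theorem 1.3]{LLJ} gives it for $\beta<\alpha/2$. We do not claim that the
rate in \eqref{const} is optimal.
\end{remark}

\section{Exponential Stability of a Scalar Functional ODE}

As in \cite[Section 3.1]{LLJ}, consider
\begin{equation}\label{ode}
\dot x=-a(t)x+B(t,x_t),\qquad |B(t,\phi)|\le b(t)\|\phi\|,
\end{equation}
where $x_t=x(t+\cdot)\in C([-r,0])$ and $a,b,B$ are continuous. Let
$E(t,s)=\exp\big(-\int_s^ta(\xi)\,d\xi\big)$ and fix an initial time $t_0$.

\begin{proposition}\label{p:ode}
Suppose that $\int_s^{s+t}a(\xi)\,d\xi\to\infty$ as $t\to\infty$ uniformly in
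$s\ge t_0$, and that
\[
\vartheta:=\sup_{t\ge s\ge t_0}E(t,s)<\infty,\qquad
\kappa:=\sup_{t\ge t_0}\int_{t_0}^tE(t,s)b(s)\,ds<1.
\]
Then there are $M,\lambda>0$ such that every solution of \eqref{ode} on
$[t_0-r,\infty)$ satisfies
\[
\|x_t\|\le M\|x_{t_0}\|e^{-\lambda(t-t_0)},\qquad t\ge t_0.
\]
\end{proposition}

\noindent{\bf Proof.} After a translation we may take $t_0=0$. By variation of
constants,
\[
x(t)=E(t,\tau)x(\tau)+\int_\tau^tE(t,s)B(s,x_s)\,ds,\qquad t\ge\tau\ge0.
\]
Hence $|x|\in\sL_r(E;K_1,0;0)$ with $K_1(t,s)=E(t,s)b(s)$. The assumptions give
\eqref{Edecay}--\eqref{mass}, so Theorem \ref{t:causal} applies. $\Box$

\medskip
The corresponding result \cite[Proposition 3.3]{LLJ} gives asymptotic stability
for $\kappa<1$, but an exponential rate only for $\kappa<1/(1+\vartheta)$.

\medskip
\noindent\emph{Example} 3.1. For $\dot x=-(\sin t+\varepsilon)x+\beta x(t-1)$ with
$\varepsilon,\beta>0$, we have $E(t,s)\le e^2e^{-\varepsilon(t-s)}$ for $t\ge s$.
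Thus $\kappa\le\beta e^2/\varepsilon$, and the null solution is globally
exponentially stable if $\beta<\varepsilon e^{-2}$.

\end{document}
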